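\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{note}{Note}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\G}{\Gamma}
\newcommand{\rmd}{\,{\rm d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\da}{D^{\alpha}}

\begin{document}

\begin{center}
{\LARGE\bf The space-fractional Stefan problem with no liquid\\[2pt]
initial domain: an elementary proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent\textbf{Abstract:} Roscani, Ryszewska and Venturato \cite{RRV}
solved the one-phase Stefan problem with Caputo flux and a fractional Neumann
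condition, first for a liquid initial domain of length $b>0$ and then, in the
sense of limit solutions, for $b=0$. We give a short, self-contained proof of
both theorems. Solutions are built by an implicit time discretization, and
their time derivative is bounded by comparing them with their own dilations.
No evolution operators, interpolation spaces or energy estimates are needed.
The proof also shows that the solution for $b=0$ is classical and unique.\par}

\section{Introduction}

This paper concerns the melting of a slab in which the heat flux is non-local
in space. Following Voller \cite{Vo}, Fourier's law is replaced by
$q=-\da_xu$, where $u$ is the temperature and $\da_x$ is the Caputo derivative
of order $\al\in(0,1)$. The solid stays at the melting temperature $0$, the
liquid occupies $0<x<s(t)$, and a flux $h\ge0$ enters through the face $x=0$.
With unit physical constants, the balance of energy gives the following free
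boundary problem (FBP): find $(u,s)$ such that
\begin{equation}\label{FBP}
\begin{array}{lll}
(i)& u_t=\frac{\p}{\p x}\da_xu & 0<x<s(t),\ 0<t<T,\\[2pt]
(ii)& -\da_xu(0^+,t)=h(t) & 0<t<T,\\[2pt]
(iii)& u(s(t),t)=0 & 0<t<T,\\[2pt]
(iv)& s(0)=b,\quad u(x,0)=u_0(x) & 0\le x\le b,\\[2pt]
(v)& \dot s(t)=-\da_xu(s(t)^-,t) & 0<t<T.
\end{array}
\end{equation}
If $s$ is given and $(v)$ is dropped, we speak of the moving boundary problem
(MBP). As in \cite{RRV}, we distinguish the \textbf{$b>0$ case} from the
\textbf{$b=0$ case}, in which the slab is initially solid.

Ryszewska \cite{Rys} solved the problem for $b>0$ with a homogeneous Neumann
condition. Self-similar solutions were found in \cite{RTV}, and a Dirichlet
condition was treated in \cite{RRV2}. Problem \eqref{FBP} itself was solved in
\cite{RRV}. Theorem~8 of that paper gives a unique classical solution for
$b>0$. Its Theorem~9 gives, for $b=0$ and $0\le h\in W^{1,\infty}(0,T)$, a
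\emph{limit solution}. This is a limit of classical solutions as $b\to0$ which
is continuous in the liquid region and satisfies $(i)$ in $L^2(0,s(t))$ for
a.e.\ $t$, $(iii)$ everywhere, and $(ii)$, $(v)$ almost everywhere. The theorem
also asserts that $u\ge0$, that $s$ is Lipschitz with
$0\le\dot s\le\|h\|_\infty$, and that
\begin{equation}\label{old}
\begin{gathered}
\|u(\cdot,t)\|_{L^2(0,s(t))}\in L^\infty(0,T),\qquad
\|u(\cdot,t)\|_{H^{\frac{1+\al}2}(0,s(t))}\in L^2(0,T),\\
\|u_t(\cdot,t)\|_{H^{\frac{1-\al}2}(0,s(t))},\
\|\tfrac{\p}{\p x}\da_xu(\cdot,t)\|_{H^{\frac{1-\al}2}(0,s(t))}\in L^2_{loc}(0,T].
\end{gathered}
\end{equation}
The proof there maps the domain onto a cylinder, applies evolution operators,
and raises the regularity in interpolation spaces in a number of steps that
grows as $\al\to0$. It ends with Schauder's theorem, two energy estimates and
the Aubin--Lions lemma. The recent survey \cite{Sur} presents the same proof
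and records the uniqueness of the limit solution as open.

Our strategy is to work with the maximum norm in the original domain. One
implicit time step is a linear Volterra equation, so approximate solutions are
easy to construct. Regularity comes from the invariance of $(i)$ under
$(x,t)\mapsto(\la x,\la^{1+\al}t)$. An interior estimate bounds $xu_x$, and the
maximum principle, applied to the difference of $u$ and its dilation, bounds
$xu_x+(1+\al)tu_t$. Hence $tu_t$ is bounded, and this leads to \eqref{old}.

Several ingredients are known, and we reprove them in the form we need. The
extremum principle goes back to \cite{Rys,NR}. The barrier $s^\al-x^\al$, the
integral form of the Stefan condition and the monotone dependence on the data
appear in \cite{RRV}, and follow the classical theory \cite{Can}. The
discretization is Rothe's \cite{Rot}; see \cite{DG} for an early implicit scheme
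for the Stefan problem. Estimating $u_t$ through a scaling symmetry is an idea from the theory
of nonlinear diffusion \cite{BC,CVW}. Cutting off the fundamental solution is the
usual way to obtain interior estimates; see \cite{Sil} for the fractional heat
equation.

Section 2 contains the a priori estimates. Section 3 treats the $b>0$ case in
\textbf{Theorem \ref{thpos}}, and Section 4 treats the $b=0$ case in
\textbf{Theorem \ref{thzero}}. These contain Theorems 8 and 9 of \cite{RRV},
respectively (see Notes \ref{n1} and \ref{n2}).

\section{Preliminary results}

\subsection{Basics of fractional calculus}

We write
\[
I^\gamma f(x)=\frac1{\G(\gamma)}\int_0^x(x-y)^{\gamma-1}f(y)\rmd y,\qquad
\da f=I^{1-\al}f',\qquad A=\frac{\p}{\p x}\da ,
\]
and recall that $I^\beta I^\gamma=I^{\beta+\gamma}$ \cite[Section 2]{Sam}. We
set
\[
\ka=1+\al,\qquad \phi(x)=\frac{x^\al}{\G(1+\al)} .
\]
Then $\da\phi=1$, $A\phi=0$, and
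\begin{equation}\label{phi}
\phi(a)-\phi(y)\le\phi(a)\,\frac{a-y}{a},\qquad
\phi(a)-\phi(y)\le\phi(a-y)\qquad(0\le y\le a).
\end{equation}

Let $X(a)$ be the space of $v\in C[0,a]\cap C^1(0,a)$ such that $v'$ is
integrable near $0$, $\da v\in C^1(0,a)$, and $\da v(0^+)$ exists. We call
$-\da v(0^+)$ the \emph{flux} of $v$. Every $v\in X(a)$ satisfies
$v=v(0)+I^\al\da v$. If $f$ is bounded and continuous on $(0,a)$ and
$c,g\in\bbR$, then
\begin{equation}\label{volt}
v=c-g\phi+I^\ka f\quad\Longrightarrow\quad
v\in X(a)\cap C^1(0,a],\qquad \da v=-g+I^1f .
\end{equation}
In particular such a $v$ has flux $g$, and $Av=f$.

\begin{lemma}\label{ext}
Let $v\in X(a)$ attain its maximum over $[0,a]$ at $x_0$.
\begin{enumerate}
\item If $x_0=0$, the flux of $v$ is non-negative.
\item If $0<x_0<a$, then $Av(x_0)\le0$.
\item If $x_0=a$ and $v\in C^1(0,a]$, then $\da v(a)\ge0$, with equality only
for constant $v$.
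\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 follows from $v=v(0)+I^\al\da v$. Item 3 follows from an integration by
parts:
\[
\G(1-\al)\da v(a)=\frac{v(a)-v(0)}{a^\al}
+\al\int_0^a\frac{v(a)-v(y)}{(a-y)^{1+\al}}\rmd y .
\]
For item 2, let $w=v(x_0)-v\ge0$ and $J=\G(1-\al)I^{1-\al}(w-w(0))$, so that
$J''=-\G(1-\al)Av$. For $x\ge x_0$,
\[
J(x)=\Big[\int_0^{x_0}\frac{w(y)}{(x-y)^{\al}}\rmd y-\frac{w(0)x^{1-\al}}{1-\al}\Big]
+\int_{x_0}^x\frac{w(y)}{(x-y)^{\al}}\rmd y .
\]
The bracket is convex in $x$. The last term is non-negative and is
$O((x-x_0)^{2-\al})$. Hence, to the right of $x_0$, $J$ lies above its tangent
at $x_0$, and $J''(x_0)\ge0$.
\end{proof}

\begin{coro}\label{res}
Let $\tau>0$ and let $v\in X(a)$ have non-positive flux. If $v-\tau Av\le0$ in
$(0,a)$ and $v(a)\le0$, then $v\le0$.
\end{coro}

\begin{proof}
For $\ve>0$ the function $v-\ve(\phi(a)-\phi)$ satisfies the same inequalities
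and has negative flux. By Lemma \ref{ext} it has no positive maximum. Let
$\ve\to0$.
\end{proof}

\subsection{The extremum principle and an interior estimate}

A \emph{front} is a non-decreasing Lipschitz function $s:[0,T]\to[0,\infty)$.
We put
\[
Q_s=\{0<x<s(t),\ 0<t<T\},\qquad \overline Q_s=\{0\le x\le s(t),\ 0\le t\le T\},
\]
and denote by $\G_s$ the part of $\overline Q_s$ where $t=0$ or $x=s(t)$.

\begin{defi}\label{defsol}
Let $w\in C(\overline Q_s)$ and $g\in C[0,T]$. We say that $w$ is a
\emph{classical solution with flux $g$} if $w_t=Aw\in C(Q_s)$ and, for each
$t\in(0,T)$ with $s(t)>0$, $w(\cdot,t)$ belongs to $X(s(t))$ and has flux
$g(t)$. We say that $w$ is a \emph{weak solution with flux $g$} if
\begin{equation}\label{weak}
\int_{t'}^{t''}\big[w(x,t)-w(0,t)+g(t)\phi(x)\big]\rmd t
=I^\ka\big[w(\cdot,t'')-w(\cdot,t')\big](x)
\end{equation}
whenever $0\le t'<t''\le T$ and $0\le x\le s(t')$.
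\end{defi}

A \emph{solution} means one of either kind. Each of the two classes is linear,
contains $1$ and $\phi$ (with fluxes $0$ and $-1$), and is preserved by
restrictions and shifts in time. Each is also preserved by the dilations
$w(\la x,\la^\ka t)$, which change the flux into $\la^\al g(\la^\ka t)$.

If $w$ is a weak solution, then by \eqref{volt} its averages
$\ve^{-1}\int_t^{t+\ve}w(x,t')\rmd t'$ are classical solutions for $t\le T-\ve$,
with the averaged flux. They converge uniformly to $w$. So Proposition
\ref{max} and identity \eqref{test} below need only be proved for classical
solutions.

\begin{prop}\label{max}
A solution with flux $g\le0$ attains its maximum on $\G_s$.
\end{prop}

\begin{proof}
Let $\ve>0$ and $T'<T$. The function $\tilde w=w+\ve(\phi-t)$ has negative flux
and satisfies $\tilde w_t<A\tilde w$. Suppose that its maximum over $t\le T'$
is attained at a point $(x_0,t_0)\notin\G_s$. By Lemma \ref{ext}, $x_0>0$ and
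$A\tilde w(x_0,t_0)\le0\le\tilde w_t(x_0,t_0)$, a contradiction. Let $\ve\to0$
and $T'\to T$.
\end{proof}

For functions on the line we define
\[
\cA f(x)=\frac1{\G(1-\al)}\int_0^\infty\frac{f''(x-\rho)}{\rho^{\al}}\rmd\rho,\qquad
\cA^*f(x)=\frac1{\G(1-\al)}\int_0^\infty\frac{f''(x+\rho)}{\rho^{\al}}\rmd\rho .
\]
The operator $\cA$ has the Fourier symbol $(i\xi)^\ka$. If
$f\in C_c^\infty(\bbR)$, then $\int_\bbR\cA^*f=0$, and for
$x\notin\operatorname{supp}f$, with $c_\al=\al\ka/\G(1-\al)$,
\begin{equation}\label{tail}
\cA f(x)=c_\al\int_{-\infty}^x\frac{f(y)}{(x-y)^{1+\ka}}\rmd y,\qquad
\cA^*f(x)=c_\al\int_x^{\infty}\frac{f(y)}{(y-x)^{1+\ka}}\rmd y .
\end{equation}
Extend a solution $w$ to $y<0$ by $w(y,t)=w(0,t)$, and put
$J=I^{1-\al}(w-w(0,t))$. For a classical solution $Aw=J_{yy}$. Thus, for
$\psi\in C_c^\infty(0,s(t))$, Fubini's theorem gives
$\int\psi Aw=\int J\psi''=\int_\bbR w\,\cA^*\psi$. It follows that
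\begin{equation}\label{test}
\Big[\int w\psi\rmd y\Big]_{t'}^{t''}
=\int_{t'}^{t''}\!\!\int_\bbR w\,(\psi_t+\cA^*\psi)\rmd y\rmd t
\end{equation}
for every smooth $\psi(y,t)$ whose support for $t'\le t\le t''$ is a compact
subset of $Q_s$.

\begin{prop}\label{int}
If $w$ is a solution, then all the derivatives $\p_x^jw$ and $\p_x^jw_t$ are
continuous in $Q_s$. If $[x-2r,x+2r]\times[t-r^\ka,t]\subset Q_s$, then
\begin{equation}\label{grad}
|w_x(x,t)|\le\frac{C(\al)}r\,
\sup\Big\{\frac{|w(y,t')|}{1+|y-x|/r}:\ 0\le y\le x+2r,\ t-r^\ka\le t'\le t\Big\}.
\end{equation}
\end{prop}

\begin{proof}
Since $1<\ka<2$, there is $\theta>0$ such that
$\operatorname{Re}(i\xi)^\ka<0$ for $|\arg\xi|\le\theta$. The function
\[
E(x,t)=\frac1\pi\operatorname{Re}\int_0^\infty e^{ix\xi+t(i\xi)^\ka}\rmd\xi
=t^{-1/\ka}E(t^{-1/\ka}x,1)
\]
is smooth for $t>0$ and solves $E_t=\cA E$. It is a stable density, and it
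satisfies the classical bounds (cf.\ \cite{Zol})
\begin{equation}\label{stable}
|\p_x^jE|+t\,|\p_x^jE_t|\le C_j\,t\,|x|^{-1-\ka-j}.
\end{equation}
To see this, differentiate under the integral and move the path to the ray
$\arg\xi=\theta\operatorname{sgn}x$. On that ray
$|e^{ix\xi}|=e^{-|x\xi|\sin\theta}$, $|e^{t(i\xi)^\ka}|\le1$ and
$|e^{t(i\xi)^\ka}-1|\le t|\xi|^\ka$, while
$\int(i\xi)^je^{ix\xi}\rmd\xi=\p_x^j(i/x)$ has no real part. In particular
$E(\cdot,1)$ is integrable, and its integral is $1$.

Take $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$. For $0<t\le1$ let
\[
F=\chi E,\qquad k=\cA F-F_t=(\p_t-\cA)\big[(1-\chi)E\big].
\]
By the second expression for $k$ and \eqref{stable}, every $\p_x^jk$ is
bounded. By the first one and \eqref{tail}, $k=0$ for $x\le-1$ and
$|\p_x^jk|\le C_jx^{-1-\ka}$ for $x\ge2$. So $(1+|x|)\p_x^jk$ is integrable on
$\bbR\times(0,1)$.

After a dilation we may assume that $r=1$. Let $|x'-x|<1$. Use \eqref{test} on
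the interval $[t-1,t-\ve]$ with the test function $(y,t')\mapsto F(x'-y,t-t')$,
and let $\ve\to0$:
\[
w(x',t)=\int F(x'-y,1)\,w(y,t-1)\rmd y
+\int_0^1\!\!\int k(x'-y,t')\,w(y,t-t')\rmd y\rmd t'.
\]
Differentiation in $x'$ gives \eqref{grad} and the continuity of all
$\p_x^jw$. Then all $\p_x^jJ$ are continuous in $Q_s$ too, as one sees by
splitting the integral that defines $J$ at a fixed point of $(0,x)$. Finally,
$w_t=J_{xx}$ in the sense of distributions, by \eqref{test}.
\end{proof}

\subsection{A priori estimates for the MBP and the FBP}

From now on we assume that, for some constant $\mu\ge0$,
\begin{equation}\label{data}
0\le h\in W^{1,\infty}(0,T),\qquad u_0\in C[0,b],\qquad
0\le u_0\le\mu\,(\phi(b)-\phi),
\end{equation}
with $\mu=0$ if $b=0$. We write
\[
L=\|h'\|_\infty,\qquad m(t)=\max\{\mu,\max_{[0,t]}h\},\qquad M=m(T).
\]
A solution of the MBP is a solution with flux $h$ that satisfies $(iii)$ and
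$(iv)$ in \eqref{FBP}. We extend it by zero to $x>s(t)$, and $u_0$ by zero to
$x>b$. The next proposition is the central step of the paper.

\begin{prop}\label{key}
Let $u$ be a solution of the MBP. Then
\begin{equation}\label{bar}
0\le u(x,t)\le m(t)\big(\phi(s(t))-\phi(x)\big)\quad\text{in }\overline Q_s .
\end{equation}
Suppose further that either $b>0$ and $0<t_1<T$, or $b=t_1=0$ and, for some $N$,
\begin{equation}\label{N}
t\,m(t)\big(s(t)-s(t')\big)\le N\,s(t)\,(t-t')\qquad(0\le t'\le t\le T).
\end{equation}
Then there is a constant $C$ such that, in $Q_s\cap\{t>t_1\}$,
\begin{equation}\label{ut}
|u_t(x,t)|\le C\,\frac{s(t)^\al}{t-t_1},
\end{equation}
\begin{equation}\label{rep}
u(x,t)=u(0,t)-h(t)\phi(x)+I^\ka u_t(x,t).
\end{equation}
In particular, $u$ is a classical solution.
\end{prop}

\begin{proof}
For \eqref{bar}, fix $t^*$ and apply Proposition \ref{max} on $[0,t^*]$ to $-u$
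and to $u-m(t^*)(\phi(s(t^*))-\phi)$. Let $\Lambda$ be the Lipschitz constant of
$s$. If $b>0$, then \eqref{N} holds with $N=TM\Lambda/b$, so we may use it in
both cases.

\textsl{Step 1: a bound for $xu_x$.} Let $(x,t)\in Q_s$ with $t\ge t_1$, and put
\begin{equation}\label{r}
a=s(t),\qquad d=\min\{x,a-x\},\qquad r=\delta d .
\end{equation}
Here $\delta\in(0,\frac14]$ is fixed so that $\Lambda(\delta s(T))^\al\le1$
and, if $b>0$, also $(\delta s(T))^\ka\le t_1/2$. Then $\Lambda r^\ka\le r$.
Moreover $r^\ka\le t/2$; for $b=0$ this holds because
$\Lambda r^\ka\le r\le a/4\le\Lambda t/4$. Since
$s(t-r^\ka)\ge a-r>x+2r$, the rectangle of Proposition \ref{int} lies in $Q_s$.
By \eqref{bar} and \eqref{phi}, for $0\le y\le a$ and $t'\le t$,
\[
u(y,t')\le M\phi(a)\frac{a-y}a\le M\phi(a)\frac{a-x}a\Big(1+\frac{|y-x|}r\Big).
\]
As $x(a-x)\le ad$, estimate \eqref{grad} yields
\begin{equation}\label{xux}
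|xu_x(x,t)|\le C\phi(s(t))\qquad(t\ge t_1).
\end{equation}

\textsl{Step 2: comparison with a dilation.} Fix $t^*\in(t_1,T)$ with
$S:=s(t^*)>0$, and let $\frac12<\la<1$. For $t_1\le t\le t^*$ put
\[
t_\la=t_1+\la^\ka(t-t_1),\qquad \sigma(t)=\min\{s(t),\,s(t_\la)/\la\},\qquad
w(x,t)=u(x,t)-u(\la x,t_\la).
\]
Note that $0\le t-t_\la\le2(1-\la)t$. The function $w$ is a solution for the
front $\sigma$. Its flux $h(t)-\la^\al h(t_\la)$ is at most $C(1-\la)$ in
absolute value. We claim that $|w|\le C(1-\la)\phi(S)$ on $\G_\sigma$.

At $t=t_1$ this follows from \eqref{xux}. At a point $x=\sigma(t)$, one of the
two terms of $w$ vanishes. If $\sigma(t)=s(t)$, then \eqref{bar} and
\eqref{phi} give
\[
|w|=u(\la s(t),t_\la)\le M\big(\phi(s(t))-\phi(\la s(t))\big)\le M(1-\la)\phi(S).
\]
Otherwise $s(t_\la)\le\sigma(t)<s(t)$, and with \eqref{N} they give
\[
|w|=u(\sigma(t),t)\le m(t)\,\phi(s(t))\,\frac{s(t)-s(t_\la)}{s(t)}
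\le N\phi(S)\,\frac{t-t_\la}t\le2N(1-\la)\phi(S).
\]
This proves the claim. Proposition \ref{max}, applied to
$\pm w-C(1-\la)(2\phi(S)-\phi)$, now shows that $|w|\le2C(1-\la)\phi(S)$
everywhere. Divide by $1-\la$ and let $\la\to1$. Since $u\in C^1(Q_s)$, we get
\[
|xu_x+\ka(t^*-t_1)u_t|\le2C\phi(S)\qquad\text{at }(x,t^*),\quad 0<x<S .
\]
Together with \eqref{xux}, this is \eqref{ut}.

\textsl{Step 3: the formula \eqref{rep}.} If $u$ is a weak solution, divide
\eqref{weak} by $t''-t'$ and let $t''\to t'$, using \eqref{ut} and dominated
convergence. If $u$ is classical, then $\da u=-h+I^1u_t$, and we apply $I^\al$.
By \eqref{volt}, and since $t_1$ can be taken arbitrarily small, $u$ is
classical in both cases.
\end{proof}

\begin{defi}\label{deffbp}
Let $s$ be a front. The pair $(u,s)$ is a \emph{classical solution of the FBP}
if $u$ is a classical solution of the MBP and $(v)$ holds almost everywhere. At
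times when $s(t)=0$, conditions $(ii)$ and $(v)$ are read together as
$\dot s=h$. The pair is a \emph{weak solution of the FBP} if $u$ is a weak
solution of the MBP and
\begin{equation}\label{bal}
s(t)+\int_0^{s(t)}u(x,t)\rmd x=b+\int_0^bu_0(x)\rmd x+\int_0^th(t')\rmd t'
\qquad(0\le t\le T).
\end{equation}
\end{defi}

\begin{prop}\label{front}
Let $b\ge0$. Every solution of the FBP is classical and satisfies \eqref{bal}.
On the set $\{t\in(0,T):s(t)>0\}$, formula \eqref{rep} holds, $s$ is of class
$C^1$, and
\begin{equation}\label{sdot}
\dot s(t)=-\da u(s(t),t)=h(t)-\int_0^{s(t)}u_t(x,t)\rmd x,\qquad
0\le\dot s(t)\le m(t).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{bar}, we may start the problem at any time at which $s>0$ and apply
the $b>0$ case of Proposition \ref{key}. So, on the above set of times, $u$ is
classical, \eqref{rep} holds, and $\sup_x|u_t|$ is locally bounded. Since $u$
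vanishes on the front, \eqref{volt} gives
\[
\frac{\rm d}{{\rm d}t}\int_0^{s(t)}u\rmd x=\int_0^{s(t)}u_t\rmd x=h(t)+\da u(s(t),t),
\]
and this function is continuous by dominated convergence. On an initial
interval where $s=0$, both $(v)$ and \eqref{bal} say that $h=0$. Hence $(v)$ and
\eqref{bal} are equivalent, and the equalities in \eqref{sdot} hold. The
inequalities follow from \eqref{bar} and item 3 of Lemma \ref{ext}, applied to
$-u$ and to $u-m(t)(\phi(s(t))-\phi)$.
\end{proof}

\begin{prop}\label{comp}
For $i=1,2$, let $(u_i,s_i)$ solve the FBP with data $(b_i,u_{0i},h)$, where
$0\le b_1<b_2$ and $u_{01}\le u_{02}$. Put
$\eta=b_2-b_1+\int_0^{b_2}(u_{02}-u_{01})$, and let $M$ correspond to the second
set of data. Then
\[
0\le s_2-s_1\le\eta,\qquad
0\le u_2-u_1\le\max\{\|u_{02}-u_{01}\|_\infty,\ M\phi(\eta)\}.
\]
\end{prop}

\begin{proof}
Let $w=u_2-u_1$. As long as $s_1\le s_2$, we have $w\ge0$ by Proposition
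\ref{max} in $Q_{s_1}$. By \eqref{bal},
\begin{equation}\label{diff}
s_2(t)-s_1(t)+\int_0^\infty w(x,t)\rmd x=\eta>0 .
\end{equation}
Suppose that the fronts meet for the first time at $t^*<T$, at the point
$a>0$. Then $w(\cdot,t^*)$ is non-negative, vanishes at $a$, and is not
identically zero by \eqref{diff}. Item 3 of Lemma \ref{ext} and \eqref{sdot}
give $\dot s_2(t^*)>\dot s_1(t^*)$. This is impossible, because $s_2>s_1$ before
$t^*$. So $s_1\le s_2$ and $w\ge0$ on $[0,T]$, and \eqref{diff} gives
$s_2-s_1\le\eta$. For $x\ge s_1(t)$ we have $w=u_2\le M\phi(\eta)$ by
\eqref{bar} and \eqref{phi}. Proposition \ref{max} gives the upper bound in
$Q_{s_1}$.
\end{proof}

\section{A solution for the $b>0$ case}

\subsection{Existence of a weak solution}

\begin{lemma}\label{exist}
If $b>0$ and \eqref{data} holds, the FBP has a weak solution.
\end{lemma}

\begin{proof}
\textsl{Step 1: the scheme.} Let $\tau=T/\nu$ with $\nu\in\mathbb N$,
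$h_n=h(n\tau)$, and $s_0=s_1=b$. Given $u_{n-1}$ and $s_n$, with $1\le n\le\nu$,
we define $u_n\in C[0,s_n]$ and $s_{n+1}$ by
\begin{equation}\label{scheme}
u_n=c_n-h_n\phi+\tau^{-1}I^\ka(u_n-u_{n-1}),\qquad u_n(s_n)=0,\qquad
s_{n+1}=s_n-\tau\da u_n(s_n),
\end{equation}
and extend $u_n$ by zero to the right. For each value of the constant $c_n$, the
Neumann series solves this Volterra equation uniquely. The value $u_n(s_n)$ is
an affine function of $c_n$ with slope
$\sum_{j\ge0}\tau^{-j}(I^{j\ka}1)(s_n)\ge1$, so exactly one $c_n$ is admissible.
By \eqref{volt}, $u_n$ has flux $h_n$ and $u_n-\tau Au_n=u_{n-1}$ in $(0,s_n)$.
Corollary \ref{res} and item 3 of Lemma \ref{ext} give, by induction,
\[
0\le u_n\le M(\phi(s_n)-\phi)\ \text{ on }[0,s_n],\qquad 0\le s_{n+1}-s_n\le M\tau .
\]
In particular $s_n\le\ell:=b+MT$. Integrating $u_n-u_{n-1}=\tau Au_n$ over
$(0,s_n)$ and summing, we get
\begin{equation}\label{dbal}
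s_{n+1}+\int_0^{s_n}u_n\rmd x=b+\int_0^bu_0\rmd x+\tau\sum_{j=1}^nh_j .
\end{equation}

\textsl{Step 2: compactness.} Let $\ve>0$. By the Weierstrass theorem there is a
polynomial $p$ such that $v_0=p(x^\ka)-h(0)\phi$ satisfies $v_0(b)=0$ and
$|v_0-u_0|\le\ve$ on $[0,b]$. This function has flux $h(0)$, the function
$z_0=Av_0$ is bounded, and $|v_0|\le M'(\phi(b)-\phi)$ for some $M'\ge M$.
Extend $v_0$ by zero, and define $v_n$ by the first two equations in
\eqref{scheme}, starting from $v_0$ and keeping the \emph{same} numbers $s_n$.
By Corollary \ref{res},
\[
|v_n-u_n|\le\ve,\qquad |v_n|\le M'(\phi(s_n)-\phi)\quad\text{on }[0,s_n].
\]
Let $z_n=(v_n-v_{n-1})/\tau$, which equals $Av_n$ in $(0,s_n)$. On
$[s_{n-1},s_n]$ we have $|z_n|=|v_n|/\tau\le M'M\phi(b)/b$ by \eqref{phi}. On
$(0,s_{n-1})$ we have $z_n-\tau Az_n=z_{n-1}$, and the flux of $z_n$ lies in
$[-L,L]$. Another induction with Corollary \ref{res} shows that
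\[
|z_n|\le\max\{\|z_0\|_\infty,\ M'M\phi(b)/b\}+L(\phi(\ell)-\phi)
\quad\text{on }[0,s_n].
\]
So $|v_n-v_{n-1}|\le C\tau$, and the functions $v_n=v_n(0)-h_n\phi+I^\ka z_n$
are uniformly H\"older continuous in $x$. The constants do not depend on $n$ or
$\tau$.

Let $u^\tau$ and $s^\tau$ be the interpolants of $u_n$ and $s_n$ that are
piecewise linear in $t$. We have shown that, for each $\ve>0$, the family
$\{u^\tau\}$ lies within $\ve$ of a bounded equicontinuous family on
$[0,\ell]\times[0,T]$. By the Arzel\`a--Ascoli theorem, $(u^\tau,s^\tau)$
converges uniformly along a sequence $\tau\to0$ to a pair $(u,s)$.

\textsl{Step 3: the limit.} Clearly $s$ is a front, $(iv)$ holds, and $u=0$ for
$x\ge s(t)$. For $x<s(t')$, multiply the first equation in \eqref{scheme} by
$\tau$, note that $c_n=u_n(0)$, and sum over $t'<n\tau\le t''$. The limit is
\eqref{weak} with $g=h$, and it extends to $x=s(t')$ by continuity. The limit
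of \eqref{dbal} is \eqref{bal}.
\end{proof}

\subsection{The classical solution}

We can continue $h$ as a constant beyond $T$. For this reason the regularity
statements in the two theorems also hold at $t=T$.

\begin{theo}\label{thpos}
Let $b>0$ and assume \eqref{data}. Then \eqref{FBP} has exactly one classical
solution $(u,s)$. The function $u(\cdot,t)$ belongs to $C^\infty(0,s(t))$ for
every $t\in(0,T]$. Moreover $s\in C^1(0,T]$ and $0\le\dot s\le M$. Finally,
$\dot s(t)>0$ unless $u_0\equiv0$ and $h\equiv0$ on $[0,t]$.
\end{theo}

\begin{proof}
Existence and regularity follow from Lemma \ref{exist} and Propositions
\ref{int} and \ref{front}. For each $\ve>0$, choose a solution with data
$(b+\ve,u_0,h)$. By Proposition \ref{comp}, these converge as $\ve\to0$ to every
solution with data $(b,u_0,h)$. This proves uniqueness.

Suppose now that $u_0\not\equiv0$ or that $h\not\equiv0$ on $[0,t]$. Then there
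is $t'\in(0,t)$ such that $u(\cdot,t')>0$ on some interval
$[a_1,a_2]\subset(0,s(t'))$. Take a smooth $\psi\ge0$ that is positive exactly
on $(a_1,a_2)$ and convex near $a_2$. By convexity, $\cA^*\psi\ge0$ near and
beyond $a_2$. By \eqref{tail} and continuity, $\cA^*\psi>0$ near and before
$a_1$. Hence $\cA^*\psi\ge-C\psi$ on $\bbR$, and \eqref{test} gives
$\frac{\rm d}{{\rm d}t}\int u\psi\ge-C\int u\psi$ after time $t'$. So
$u(\cdot,t)\not\equiv0$, and $\dot s(t)>0$ by item 3 of Lemma \ref{ext}.
\end{proof}

\begin{note}\label{n1}
In \cite[Theorem 8]{RRV}, $\mu=\|h\|_\infty$ and $u_0\in H^\gamma(0,b)$ for some
$\gamma>\frac12$, so \eqref{data} holds. Solutions in the uniqueness class used
there are classical in our sense. The local condition
$u_x(\cdot,t)\in H^{\al+\beta}$ required there follows from smoothness in $x$.
Strict monotonicity of $s$ is stated there whenever $u_0\not\equiv0$ or
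$h\not\equiv0$. It must be understood as above, since nothing melts while
$u_0\equiv0$ and $h$ has not yet become positive.
\end{note}

\section{The solution for the $b=0$ case}

For $0<\gamma<1$ we use the usual norm
$\|f\|_{H^\gamma(0,a)}^2=\|f\|_{L^2(0,a)}^2+[f]^2_{\gamma}$, where
\[
[f]_{\gamma}^2=2\int_0^ay^{-1-2\gamma}\int_0^{a-y}|f(x+y)-f(x)|^2\rmd x\rmd y .
\]
All norms are $0$ when $a=0$. In this section $M=\|h\|_\infty$.

\begin{theo}\label{thzero}
Let $b=0$ and $0\le h\in W^{1,\infty}(0,T)$. Then \eqref{FBP} has exactly one
classical solution $(u,s)$, and it has the following properties.
\begin{enumerate}
\item If $(u^b,s^b)$ is the classical solution with data $(b,0,h)$, $b>0$, then
\[
0\le s^b-s\le b,\qquad 0\le u^b-u\le M\phi(b).
\]
\item $u\in C(\overline Q_s)$, $u\ge0$, $s\in C^1[0,T]$ and $0\le\dot s\le M$.
\item For every $\gamma\in(0,\frac12)$ there is $C$ such that, for all
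$t\in(0,T]$,
\[
\|u(\cdot,t)\|_{H^{\frac{1+\al}2}(0,s(t))}\le C,\qquad
\|u_t(\cdot,t)\|_{H^\gamma(0,s(t))}=\|Au(\cdot,t)\|_{H^\gamma(0,s(t))}\le\frac Ct .
\]
\end{enumerate}
In particular, $(u,s)$ is a limit solution and satisfies \eqref{old}.
\end{theo}

\begin{proof}
\textsl{Step 1: existence and uniqueness.} By Proposition \ref{comp}, the pairs
$(u^b,s^b)$ form a Cauchy family in the maximum norm as $b\to0$, and the fronts
$s^b$ decrease. They are weak solutions, by Lemma \ref{exist} and uniqueness.
Identities \eqref{weak} and \eqref{bal} pass to the limit, so the limit $(u,s)$
is a weak solution with $b=0$. By Proposition \ref{front} it is classical. By
Proposition \ref{comp}, every classical solution with $b=0$ satisfies item 1.
This also proves uniqueness.

\textsl{Step 2: pointwise estimates.} We verify \eqref{N}. For
$t',t''\in[0,t]$ we have $h(t')^2\le h(t'')^2+2L\int_0^th$. Averaging in $t''$,
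and then using \eqref{bal}, \eqref{bar} and $s\le MT$, we find
\[
t\,m(t)^2\le(M+2LT)\int_0^th\le(M+2LT)\big(1+M\phi(MT)\big)\,s(t).
\]
This gives \eqref{N}, because $s(t)-s(t')\le m(t)(t-t')$ by \eqref{sdot}. Note
that $h$ is allowed to vanish on an initial interval. Proposition \ref{key} now
yields
\begin{equation}\label{e1}
|u_t(x,t)|\le C\,\frac{s(t)^\al}t\quad\text{in }Q_s .
\end{equation}
The difference quotients $\ve^{-1}(u(x,t+\ve)-u(x,t))$ are solutions. Apply
\eqref{grad} to them with the radius \eqref{r}, recall that $r^\ka\le t/2$, and
let $\ve\to0$. We obtain
\begin{equation}\label{e2}
|u_{tx}(x,t)|\le\frac{C}{t\,\min\{x,s(t)-x\}}\quad\text{in }Q_s .
\end{equation}
Since $s(t)\le Mt$, \eqref{sdot} and \eqref{e1} give $|\dot s-h|\le Cs^\al$
where $s>0$. Where $s=0$ and $t>0$, we have $h=0$. Thus $\dot s$ extends
continuously to $[0,T]$, and item 2 follows.

\textsl{Step 3: the Sobolev norms.} Fix $t$ with $a=s(t)>0$. The functions $u$
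and $tu_t$ are bounded, so only the seminorms have to be estimated. By
\eqref{e1} and \eqref{e2}, $z=tu_t(\cdot,t)$ satisfies
\[
\int_0^{a-y}|z(x+y)-z(x)|^2\rmd x
\le C\int_0^{a-y}\min\Big\{1,\frac{y}{\min\{x,\,a-y-x\}}\Big\}^2\rmd x\le Cy .
\]
Hence $[z]_\gamma^2\le Ca^{1-2\gamma}$ for $\gamma<\frac12$. Next, \eqref{rep},
\eqref{e1} and $x\le Mt$ give
\[
|u_x|=|-h\phi'+I^\al u_t|\le M\phi'(x)+C\frac{x^\al}t\le C\phi'(x).
\]
So the increments of $u(\cdot,t)$ are bounded by those of $C\phi$, and
\[
[u(\cdot,t)]_{\ka/2}^2\le C[\phi]_{\ka/2}^2
=C'\int_0^ax^{\al-1}\rmd x\int_0^1\frac{(1-\theta^\al)^2}{(1-\theta)^{2+\al}}\rmd\theta
\le C''a^\al .
\]
This proves item 3. The choice $\gamma=\frac{1-\al}2$ gives \eqref{old}.
\end{proof}

\begin{note}\label{n2}
The limit solution does not depend on the approximating data. Suppose that the
initial temperatures $u_0^b$ satisfy \eqref{data} with $\mu$ independent of $b$,
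as in \cite{RRV}. By Proposition \ref{comp}, the corresponding solutions
converge uniformly to $(u,s)$ as $b\to0$.
\end{note}

\section{Conclusions}

We have obtained both existence theorems of \cite{RRV} from an implicit scheme,
the extremum principle and one interior estimate. The argument is the same for
all $\al\in(0,1)$, and a single comparison with a dilation gives the regularity
for $b>0$ and for $b=0$. In the latter case the solution is classical and
unique, and its front is continuously differentiable. The Sobolev bounds hold at
every time, and the approximating fronts converge with an error of at most $b$.

\end{document}
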